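\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,booktabs}
\usepackage[margin=28mm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Extremal coefficients compatible with a tail correlation function,\\ and a converse to Slepian's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
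\maketitle

\begin{abstract}
We determine how far the extremal coefficients of a max-stable process on $\RR^d$ can vary when its tail correlation function is a given completely monotone function. For every finite set of sites, the smallest possible value is a capacity and the largest is a mean covering number, up to factors that depend on $d$ only. Each bound is attained, for all sets at once, by one stationary isotropic process. For Brown--Resnick and other Gaussian-based processes, under a concavity condition on the variogram, we determine all finite-dimensional distribution functions up to a fixed power. This rests on a converse to Slepian's inequality, which also gives the exact order of the variance of the maximum of a Gaussian field with convex covariance.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{extremal coefficient} $\theta(K)$ of a max-stable process $X$ on $\RR^d$ with standard Fr\'echet marginals is given by
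\begin{align*}
\PP\Big(\max_{t\in K}X_t\le x\Big)=e^{-\theta(K)/x},\qquad x>0,\quad K\subset\RR^d\text{ finite}.
\end{align*}
It decides how often a high level is exceeded somewhere in $K$. Models are usually judged by its values on pairs of sites, that is, by the \emph{tail correlation function (TCF)} $\chi(s-t)=2-\theta(\{s,t\})$.

Strokorb, Ballani and Schlather \cite{SBS} asked how well the TCF separates max-stable processes, and found many coincidences. Their storm processes and their variance-mixed Brown--Resnick processes all realize, in every dimension, each radial function of the class
\begin{align*}
\CM:=\Big\{\chi(r)=\int_0^\infty e^{-\lambda r}\,\D F(\lambda)\ :\ F\text{ a cdf on }(0,\infty)\Big\}.
\end{align*}
This class contains all admissible powered exponential, Whittle--Mat\'ern and Cauchy TCFs. The examples of \cite{SBS} leave open how different two processes with the same TCF can be. On a fixed finite set, the possible values of $\theta(K)$ are described by a linear program with exponentially many variables \cite{ST,YSC}. Its feasibility alone is the realization problem of \cite{FSS}, which is NP-complete \cite{JNS}. Explicit bounds come from the second moment method and from spanning trees \cite{Hunter}, but they do not say which values a process on all of $\RR^d$ can attain.

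We answer this question for all $\chi\in\CM$ and all finite $K$, up to factors depending on $d$ only (Theorem~\ref{thm:range}). The largest extremal coefficients belong to the ball storms of \cite{SBS}. The smallest belong to a new process, obtained by percolation on nested Poisson mosaics. As a consequence we find exactly when the TCF forces a mixed moving maxima representation, and exactly on which sets it forces bounded sample paths.

We then turn to the Gaussian-based classes, where the TCF determines the law, but only through Gaussian integrals of high dimension. We show that Slepian's comparison \cite{Slepian} with a field indexed by a tree can be reversed at the cost of a fixed power (Theorem~\ref{thm:slepian}). The power does not depend on the number or position of the sites or on the thresholds, and it is the same for all concave variograms. To our knowledge, both theorems are new.

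Section~\ref{sec:maxstable} introduces the processes. Sections~\ref{sec:range} and \ref{sec:gauss} contain the two theorems, their consequences and the closest earlier work. Section~\ref{sec:parametric} evaluates the bounds for parametric families, and Section~\ref{sec:proofs} contains the proofs.

\paragraph{Some notation}
We write $\nu_d$ for Lebesgue measure, $B_r$ for the closed ball of radius $r$ around the origin, $\kappa_d=\nu_d(B_1)$ and $K_n=\{0,\dots,n-1\}^d$. The least number of closed balls of radius $r$ that cover $K$ is $N(K,r)$. The family $\Dy_j$ consists of the half-open dyadic cubes of side $2^j$, $j\in\ZZ$. Sets of sites are non-empty, and inequalities between vectors are componentwise. The constants $c_d,C_d\in(0,\infty)$ depend on $d$ only and may change from line to line. By $a\asymp b$ we mean that $a/b$ is bounded away from $0$ and $\infty$.

\section{Max-stable processes}\label{sec:maxstable}

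All max-stable processes below have standard Fr\'echet marginals. We say that $X$ \emph{has TCF} $\chi$ if $2-\theta(\{s,t\})=\chi(\|s-t\|)$ for all $s,t\in\RR^d$. Stationarity is assumed only where stated. If $\chi$ is continuous, then $X$ is continuous in probability. By \cite{deHaan} it then has jointly measurable spectral functions $V_t\ge0$ on a $\sigma$-finite space $(\Omega,\nu)$, such that
\begin{align}\label{eq:spectral}
-\log\PP(X_t\le x_t,\ t\in K)=\int_\Omega\max_{t\in K}\frac{V_t}{x_t}\,\D\nu .
\end{align}
Equip $\Omega\times(0,\infty)$ with the measure $m=\nu\times\nu_1$. The \emph{exceedance set} $A(\omega,y)=\{t: V_t(\omega)>y\}$ satisfies
\begin{align}\label{eq:exceed}
m(t\in A)=1,\qquad m(s,t\in A)=\chi(\|s-t\|),\qquad m(A\cap K\ne\emptyset)=\theta(K).
\end{align}

\paragraph{Mixed moving maxima (M3) and ball storms (M3b)}
An \emph{M3 process} has spectral functions $f(t-z)$. Here $z$ runs through $(\RR^d,\nu_d)$ and $f\ge0$ is a random function with $\EE\int f=1$. It is an \emph{M3b process} if $f$ is the normalized indicator of a ball with random diameter $S$. In this case
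\begin{align}\label{eq:m3b}
\theta(K)=\EE\,\frac{\nu_d(K+B_{S/2})}{\nu_d(B_{S/2})},\qquad \chi(r)=\EE\,h_d(r/S),\qquad h_d(r)=\PP(W>r),
\end{align}
where $W$ has a density proportional to $(1-w^2)^{(d-1)/2}$ on $(0,1)$, see \cite{SBS}. For $\chi\in\CM$ we take
\begin{align}\label{eq:diameter}
S=2\sqrt{G_1G_{d/2+1}}\big/\Lambda ,
\end{align}
where the variables are independent, $\Lambda$ has cdf $F$ and $G_a$ is standard gamma with shape $a$.

\paragraph{Percolated Poisson storms (PPS)}
The storms of \cite{LBB} are cells of a Poisson hyperplane mosaic. We let the mosaic refine in time and delete subcells at random.

Let $\chi\in\CM$ have mixing cdf $F$. Take a stationary isotropic Poisson process of hyperplanes with birth times in $(0,\infty)$, such that on average $\lambda r$ hyperplanes born before time $\lambda$ meet a segment of length $r$. Let $\tau(s,t)$ be the first birth time of a hyperplane separating $s$ from $t$, with $\tau(t,t)=\infty$, and put
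\begin{align*}
k(s,t):=F(\tau(s,t)).
\end{align*}
Let $K$ be finite. Almost surely, the relation $k(s,t)\ge y$ is an equivalence relation on $K$ for every $y\in(0,1]$. We call its classes \emph{$y$-blocks}. Choose levels $0<y_1<\dots<y_n=1$ that include all positive values of $k$ on $K\times K$, and define a finite measure $m_k$ on the subsets $A$ of $K$ as follows.
\begin{enumerate}[(i)]
\item Select one $y_1$-block, each with weight $1/y_1$.
\item For $i=2,\dots,n$ retain each $y_i$-block independently with probability $y_{i-1}/y_i$.
\item Let $A$ consist of those points of the selected block whose blocks are all retained.
\end{enumerate}
With $\max\emptyset=0$, the \emph{PPS process} is defined by
\begin{align}\label{eq:pps}
-\log\PP(X_t\le x_t,\ t\in K)=\EE\int\max_{t\in A}\frac1{x_t}\,m_k(\D A).
\end{align}

\begin{lemma}\label{lem:models}
Let $\chi\in\CM$. Then \eqref{eq:pps} defines a stationary isotropic max-stable process with TCF $\chi$. The M3b process with diameter \eqref{eq:diameter} has TCF $\chi$ as well.
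\end{lemma}

\paragraph{Gaussian-based processes (BR, VBR, EG and EBG)}
Let $Y$ be a centred Gaussian field with variogram $\Gamma(s,t)=\EE(Y_s-Y_t)^2$. The \emph{Brown--Resnick (BR) process} has $V_t=\exp(Y_t-\Var(Y_t)/2)$. Its law depends only on $\Gamma$, and its TCF is $\erfc(\sqrt{\Gamma/8})$ \cite{KSdH}. Averaging \eqref{eq:spectral} over a random positive multiple of $\Gamma$ gives a \emph{variance-mixed (VBR) process}. If $Y$ has constant variance, one may also take $V_t=g(Y_t)$ for a non-decreasing $g\ge0$ with $\EE g(Y_t)=1$. This includes the \emph{extremal Gaussian (EG)} and \emph{extremal binary Gaussian (EBG)} processes of \cite{SBS}.

\section{The range of the extremal coefficients}\label{sec:range}

Two set functions describe the range. The \emph{capacity} of a finite set $K$ is
\begin{align*}
\Capa_\chi(K):=\Big(\min_\mu\sum_{s,t\in K}\chi(\|s-t\|)\,\mu(s)\mu(t)\Big)^{-1},
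\end{align*}
where $\mu$ runs through the probability measures on $K$. The capacity for other kernels is defined in the same way. Next, the second difference
\begin{align*}
D(r):=1-2\chi(r)+\chi(2r)=\int_0^\infty(1-e^{-\lambda r})^2\,\D F(\lambda)
\end{align*}
is a continuous cdf on $(0,\infty)$. The \emph{mean covering number} of a bounded set $K$ is
\begin{align*}
\Ent_\chi(K):=\int_0^\infty N(K,r)\,\D D(r).
\end{align*}

\begin{theorem}\label{thm:range}
For every $d\ge1$ there is a constant $C_d$ such that the following holds for all $\chi\in\CM$ and all finite $K\subset\RR^d$.
\begin{enumerate}[a)]
\item Every max-stable process $X$ on $\RR^d$ with TCF $\chi$ satisfies
\begin{align*}
\Capa_\chi(K)\le\theta(K)\le C_d\Ent_\chi(K).
\end{align*}
\item The PPS process with TCF $\chi$ satisfies $\theta(K)\le C_d\Capa_\chi(K)$.
\item The M3b process $X'$ with TCF $\chi$ satisfies $\theta(K)\ge\Ent_\chi(K)/C_d$. Moreover, for every $X$ as in a) and all $x\in(0,\infty)^K$,
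\begin{align*}
\PP(X_t\le x_t,\ t\in K)\ge\PP(X'_t\le x_t,\ t\in K)^{C_d}.
\end{align*}
\end{enumerate}
\end{theorem}

If $X$ and $X'$ are independent, the extremal coefficients of $\max(\alpha X,(1-\alpha)X')$ are the corresponding convex combinations of theirs. So every value between the two extremes also occurs for a stationary isotropic process with TCF $\chi$. The theorem further identifies two qualitative properties that can be read from the TCF alone.

\begin{corollary}\label{cor:forces}
Let $\chi\in\CM$.
\begin{enumerate}[a)]
\item The following are equivalent.
\begin{enumerate}[(i)]
\item $\int_{\RR^d}\chi(\|t\|)\,\D t<\infty$.
\item Every stationary max-stable process with TCF $\chi$ is an M3 process.
\item The ratio $\theta(K)/\theta'(K)$ is bounded over all finite $K\subset\ZZ^d$ and all pairs of max-stable processes with TCF $\chi$.
\end{enumerate}
\item Let $K\subset\RR^d$ be bounded and countable. All max-stable processes with TCF $\chi$ are almost surely bounded on $K$ if and only if $\Ent_\chi(K)<\infty$. This never holds if $d\ge2$ and $K$ is dense in a cube. The PPS process is almost surely bounded on every such $K$.
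\end{enumerate}
\end{corollary}

\begin{remark}
The lower bound in Theorem~\ref{thm:range}a) is the classical second moment bound. Random sets whose hitting probabilities are comparable to a capacity are known from Markov chains \cite{BPP}, random coverings \cite{Kahane} and fractal percolation \cite{Lyons,Peres}. On the line, completely monotone functions are also known to arise from regenerative sets \cite{Kingman}. Part b) uses Lyons' theorem \cite{Lyons}. Its new feature is that the random mosaic reproduces every $\chi\in\CM$ exactly, in every dimension. The upper bound is a chaining argument with second differences, as in the embedding theorems for Besov spaces.
\end{remark}

\begin{remark}
The proof of part a) needs only that $\chi$ is continuous and convex and vanishes at infinity, for then $D$ is still a cdf. For $d\le2$, part c) extends to the TCFs of all M3b processes. Indeed, $D$ is then the cdf of $SR$, where $R\le1$ is independent of $S$ and has cdf $1-2h_d(r)+h_d(2r)=O(r^3)$. We have $N(K,SR)\le(3/R)^dN(K,S)$ and $\EE R^{-d}<\infty$, so \eqref{eq:packing} below applies.
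\end{remark}

\section{Gaussian-based processes and their dyadic counterparts}\label{sec:gauss}

For $0<p<2$ let $\Psi_p$ be the class of non-decreasing functions $\psi$ on $[0,\infty)$ with $\psi(0)=0$ for which $r\mapsto\psi(r^{1/p})$ is concave. Thus $\Psi_1$ contains all concave radial variograms. For distinct $s,t\in[0,\infty)^d$ let $\delta(s,t)$ be the diameter of the smallest dyadic cube containing both points, and let $\delta(t,t)=0$. Then $\psi\circ\delta$ is the variogram of a Gaussian branching random walk on the tree of dyadic cubes, see \eqref{eq:tree}.

\begin{theorem}\label{thm:slepian}
Let $\psi\in\Psi_p$ and $\lambda\ge1$, and put
\begin{align*}
L=\Big\lceil6\sqrt d\,\lambda\Big(\frac2{2-p}\Big)^{1/p}\Big\rceil,\qquad\Delta=(L+1)^d .
\end{align*}
Let $Y$ be a centred Gaussian field on a finite set $K\subset[0,\infty)^d$ whose variogram satisfies
\begin{align}\label{eq:sandwich}
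\psi(\|s-t\|/\lambda)\le\Gamma(s,t)\le\psi(\|s-t\|),\qquad s,t\in K.
\end{align}
\begin{enumerate}[a)]
\item Suppose that $Y$ has constant variance $\sigma^2>0$ and that $\psi\le2\sigma^2$. Let $Y^*$ be centred Gaussian with variance $\sigma^2$ and variogram $\psi\circ\delta$. Then
\begin{align*}
\PP(Y^*\le x)\le\PP(Y\le x)\le\PP(Y^*\le x)^{1/\Delta}\qquad\text{for all }x\in\RR^K .
\end{align*}
\item Let $X$ and $X^*$ be the BR processes on $K$ with variograms $\Gamma$ and $\psi\circ\delta$. Then
\begin{align*}
\PP(X^*\le x)\le\PP(X\le x)\le\PP(X^*\le x)^{1/\Delta}\qquad\text{for all }x\in(0,\infty)^K .
\end{align*}
In particular, $\theta^*(K)/\Delta\le\theta(K)\le\theta^*(K)$. The same holds for VBR processes with a common mixing distribution. In the setting of a) it also holds for the processes with spectral functions $g(Y_t)$ and $g(Y^*_t)$.
\end{enumerate}
\end{theorem}

Two BR processes that satisfy \eqref{eq:sandwich} with the same $\psi$ therefore have extremal coefficients within a factor $\Delta=O(\lambda^d)$ of each other. Inside this class, a rough knowledge of the TCF controls all extremal coefficients. By Theorem~\ref{thm:range}, even exact knowledge does not do so across classes. The order $\lambda^d$ is optimal, since for a power variogram the extremal coefficient of a large cube grows like its volume.

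\begin{example}
Let a BR process have TCF $\chi$ and radial variogram $\gamma=8(\erfc^{-1}\chi)^2\in\Psi_p$. Define $v_j$ by $v_0+\dots+v_j=\gamma(\sqrt d\,2^{j+1})/2$. Starting from the cdf $H_{-1}$ of the point mass at $0$, put
\begin{align}\label{eq:recursion}
H_j=(H_{j-1})^{2^d}*\mathcal N(0,v_j),
\end{align}
where $*$ is convolution of laws and the power is pointwise. Then
\begin{align*}
\theta^*(K_{2^n})=e^{-(v_0+\dots+v_n)/2}\int e^y\,\D H_n(y).
\end{align*}
So $n+1$ convolutions on the line give the extremal coefficient of $2^{nd}$ sites up to the factor $\Delta$. For general sites and thresholds, the power in \eqref{eq:recursion} becomes a product over the subcubes.
\end{example}

The recursion can also be analysed without solving it. This yields a sharp result on the underlying Gaussian fields.

\begin{theorem}\label{thm:variance}
Let $Y$ be a centred Gaussian field on $\ZZ^d$ with covariance $\rho(\|s-t\|)\ge0$, where $\rho(0)>0$ and $\rho(0)-\rho\in\Psi_p$. For $N\ge2$ put
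\begin{align*}
M_N=\max_{t\in K_N}Y_t,\qquad s_N^2=\max_{r=0,\dots,N-1}\frac{\rho(r)}{\log\big(eN/(r+1)\big)} .
\end{align*}
Then, with constants $c,C>0$ that depend only on $d$ and $p$,
\begin{align*}
c\,s_N^2\le\Var M_N\le C s_N^2\qquad\text{and}\qquad\PP\big(|M_N-\EE M_N|>y\,s_N\big)\le Ce^{-cy},\quad y\ge0 .
\end{align*}
\end{theorem}

For independent variables this gives the order $1/\log N$. For $\rho(r)=\log((N+r)/(1+r))$ it gives the tightness of the centred maximum of a log-correlated field, known from \cite{BZ,DRZ}. Upper bounds for decreasing covariances were obtained by hypercontractivity in \cite{Chatterjee,Tanguy}.

\begin{remark}
The left-hand inequalities of Theorem~\ref{thm:slepian} are Slepian's inequality and its known version for BR laws \cite{CS}. For log-correlated fields, Bramson and Zeitouni \cite{BZ} obtain lower bounds on the maximum by comparing with a sum of stationary layers of finite range, followed by a second moment computation. We use such layers too, but replace the second moment computation by an induction in which one exponent serves all scales. The use of H\"older's inequality on a single scale is in the spirit of \cite{KLS,Janson}. The result is a Gaussian analogue of Peres' intersection-equivalence \cite{Peres}. We do not know whether it holds for $p=2$.
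\end{remark}

\section{Parametric families}\label{sec:parametric}

Table~\ref{tab:range} evaluates Theorem~\ref{thm:range} on a fine grid in the unit cube and on a large grid of unit mesh. Its first row is the TCF for which \cite{SBS} gives four different realizations. The BR process with this TCF has continuous paths, so it lies at the lower end of the range, while the ball storms lie at the upper end. For the exponential TCF the spanning tree bound of \cite{Hunter} has order $n^{d-1}$, which is not attained if $d\ge2$.

Theorems~\ref{thm:slepian} and \ref{thm:variance} cover the powered exponential and Cauchy correlations with exponent below $2$, and the Whittle--Mat\'ern correlations with smoothness below $1$. Theorem~\ref{thm:slepian}b) also covers the power variograms with exponent below $2$.

\begin{table}[ht]\small\centering
\begin{tabular}{llll}
\toprule
\textbf{TCF} $\chi(r)$ & \textbf{Sites} & \textbf{Smallest} $\theta$ & \textbf{Largest} $\theta$\\
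\midrule
$\erfc(\sqrt r)$ & $n^{-1}K_n$ & $1$ & $n^{d-1/2}$\\
$\exp(-r^\alpha)$, $0<\alpha<1$ & $n^{-1}K_n$ & $1$ & $n^{d-\alpha}$\\
$\exp(-r)$ & $n^{-1}K_n$ & $1$ & $1$ $(d=1)$, \ $\log n$ $(d=2)$, \ $n^{d-2}$ $(d\ge3)$\\
$(1+r)^{-\beta}$, $0<\beta<d$ & $K_n$ & $n^\beta$ & $n^d$\\
\bottomrule
\end{tabular}
\caption{Orders, as $n\to\infty$, of the smallest and the largest extremal coefficient among all max-stable processes on $\RR^d$ with TCF $\chi$.}\label{tab:range}
\end{table}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:models}]
If a level $y$ is added, its blocks are those of the next larger level. For $y_{i-1}<y<y_i$, one retention is replaced by two whose probabilities have the same product. For $y<y_1$, the weight $1/y_1$ is replaced by the weight $1/y$ and a retention with probability $y/y_1$. Hence the restriction of $m_k$ to non-empty sets does not depend on the levels. Using the same levels for $K$ and its subsets, we see that the max-stable laws \eqref{eq:pps} are consistent. They inherit stationarity and isotropy from the hyperplanes.

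If $k(s,t)=y_i$, the blocks of $s$ and $t$ agree exactly up to level $y_i$. Thus
\begin{align*}
m_k(s,t\in A)=\frac1{y_1}\cdot\frac{y_1}{y_i}\cdot y_i^2=k(s,t),
\end{align*}
and both ends of this equation vanish if $k(s,t)=0$. Taking $s=t$ shows that the marginals are standard. The TCF is $\EE k(s,t)=\int\PP(\tau(s,t)\ge\lambda)\,\D F(\lambda)=\chi(\|s-t\|)$.

In \eqref{eq:m3b}, $W^2$ has the beta law with parameters $1/2$ and $(d+1)/2$. So for $W$ independent of $S$, the product $W^2G_{d/2+1}$ has the law of $G_{1/2}$. By the duplication formula for the gamma function, $2\sqrt{G_1G_{1/2}}$ is standard exponential. Hence $\PP(SW>r)=\EE e^{-\Lambda r}=\chi(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
There are five steps.

\medskip\noindent\emph{1st step: the lower bound in a).}
For a probability measure $\mu$ on $K$, the Cauchy--Schwarz inequality and \eqref{eq:exceed} give
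\begin{align}\label{eq:second}
1=\Big(\int\mu(A)\,\D m\Big)^2\le\theta(K)\int\mu(A)^2\,\D m=\theta(K)\sum_{s,t}m(s,t\in A)\,\mu(s)\mu(t).
\end{align}

\medskip\noindent\emph{2nd step: the upper bound in a).}
Inclusion--exclusion shows that
\begin{align}\label{eq:pattern}
m(z\in A,\ z-h\notin A,\ z+h\notin A)\le D(\|h\|),\qquad z,h\in\RR^d .
\end{align}
Put $\varepsilon=\kappa_d2^{-d-2}\le1/4$. Call a cube $Q$ \emph{heavy} if $\nu_d(A\cap3Q)\ge\varepsilon\,\nu_d(Q)$, where $3Q$ is the concentric cube with three times the side length. Markov's inequality gives
\begin{align}\label{eq:root}
m(Q\text{ heavy})\le3^d/\varepsilon .
\end{align}
Let $Q\in\Dy_{j+1}$ and let $Q'$ be a proper dyadic subcube of any size. Suppose that $Q'$ is heavy and $Q$ is not. For $z\in3Q'$ and $h\in B_{2^j}$ we have $z\pm h\in3Q$. So the set of those $h\in B_{2^j}$ with $z+h\in A$ or $z-h\in A$ has volume at most $2\varepsilon\,\nu_d(Q)=\nu_d(B_{2^j})/2$. The pairs $(z,h)\in3Q'\times B_{2^j}$ for which the event in \eqref{eq:pattern} occurs therefore have volume at least $\varepsilon\,\nu_d(Q')\nu_d(B_{2^j})/2$. By Markov's inequality and \eqref{eq:pattern},
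\begin{align}\label{eq:edge}
m(Q'\text{ heavy},\ Q\text{ not heavy})\le\frac{2\cdot3^d}{\varepsilon}\,D(2^j).
\end{align}

We may assume that $K\subset[0,\infty)^d$ has at least two points. Let $n_j$ be the number of cubes of $\Dy_j$ that meet $K$, and choose $j_0$ with $n_{j_0}=|K|$. Form a tree, ordered by inclusion, as follows. Its leaves are the cubes of $\Dy_{j_0}$ that meet $K$. Its other vertices are the dyadic cubes for which at least two of the $2^d$ immediate subcubes meet $K$. A vertex with $q\ge2$ such subcubes has $q\le2(q-1)$ children. So at most $2(n_j-n_{j+1})$ edges descend from vertices in $\Dy_{j+1}$.

If $A$ meets $K$, then either the root is heavy, or some edge is as in \eqref{eq:edge}, or some $t\in A\cap K$ lies in a leaf $Q$ that is not heavy. In the last case $\nu_d(Q\setminus A)\ge\nu_d(Q)/2$. This case has measure at most $2|K|(1-\chi(\sqrt d\,2^{j_0}))$, which vanishes as $j_0\to-\infty$. Hence \eqref{eq:root} and \eqref{eq:edge} give
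\begin{align*}
\theta(K)\le C_d\Big(1+\sum_{j\in\ZZ}(n_j-n_{j+1})D(2^j)\Big)=C_d\int_0^\infty n_{\lceil\log_2r\rceil}\,\D D(r).
\end{align*}
A ball of radius $r\le2^j$ meets at most $3^d$ cubes of $\Dy_j$, so the integrand is at most $3^dN(K,r)$.

\medskip\noindent\emph{3rd step: the PPS process for fixed hyperplanes.}
Lyons' theorem \cite{Lyons} concerns independent percolation on a finite rooted tree, with arbitrary edge probabilities. It bounds the probability that the root is joined to some leaf by twice the capacity of the set of leaves. The kernel at two leaves is the reciprocal of the probability that the root is joined to their last common ancestor.

For the tree of blocks inside a $y_1$-block $B$, this kernel is $k/y_1$. Given that $B$ is selected, $A$ is thus non-empty with probability at most $2y_1\Capa_k(B)$. Since $k$ vanishes between distinct $y_1$-blocks, their capacities add. Therefore
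\begin{align}\label{eq:lyons}
m_k(A\ne\emptyset)\le2\Capa_k(K).
\end{align}

\medskip\noindent\emph{4th step: proof of b).}
By \eqref{eq:lyons} it suffices to show $\EE\Capa_k(K)\le C_d\Capa_\chi(K)$. Let $\mu$ attain the minimum $I=1/\Capa_\chi(K)$, and put $g_\lambda(t)=\sum_se^{-\lambda\|t-s\|}\mu(s)$ for $t\in\RR^d$. The first order condition for the minimum is
\begin{align}\label{eq:potential}
\int g_\lambda(t)\,\D F(\lambda)\ge I,\qquad t\in K.
\end{align}
Let $\mathcal P_\lambda$ be the partition of $K$ by the hyperplanes born before time $\lambda$. Every probability measure $\mu'$ on $K$ satisfies
\begin{align*}
\sum_{s,t}k(s,t)\mu'(s)\mu'(t)=\int\sum_{B\in\mathcal P_\lambda}\mu'(B)^2\,\D F(\lambda),
\qquad
I\le\int\sum_{B\in\mathcal P_\lambda}\mu'(B)\max_Bg_\lambda\,\D F(\lambda),
\end{align*}
the latter by \eqref{eq:potential}. The Cauchy--Schwarz inequality now gives
\begin{align}\label{eq:dual}
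\Capa_k(K)\le I^{-2}\int\sum_{B\in\mathcal P_\lambda}\max_Bg_\lambda^2\,\D F(\lambda).
\end{align}

Fix $\lambda$ and tile $\RR^d$ with cubes $Q$ of side $1/\lambda$. The number $H$ of hyperplanes born before $\lambda$ that meet $Q$ is Poisson, with a mean depending on $d$ only. At most $2^H$ classes of $\mathcal P_\lambda$ meet $Q$. Moreover, $\sup_Qg_\lambda\le e^{\sqrt d}\inf_Qg_\lambda$. Thus
\begin{align*}
\EE\sum_{B\in\mathcal P_\lambda}\max_Bg_\lambda^2\le C_d\sum_Q\sup_Qg_\lambda^2\le C_d\lambda^d\int_{\RR^d}g_\lambda(t)^2\,\D t\le C_d\sum_{s,t}e^{-\lambda\|s-t\|}\mu(s)\mu(t).
\end{align*}
The last step uses Plancherel's theorem and the fact that the Fourier transform of $e^{-\lambda\|\cdot\|}$ lies between $0$ and $C_d\lambda^{-d}$. The $F$-integral of the last sum is $I$. So \eqref{eq:dual} yields $\EE\Capa_k(K)\le C_d/I$.

\medskip\noindent\emph{5th step: proof of c).}
Take a maximal subset of $K$ whose mutual distances exceed $S$. The balls of radius $S/2$ around its points are disjoint, and those of radius $S$ cover $K$. By \eqref{eq:m3b}, the M3b process satisfies
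\begin{align}\label{eq:packing}
\theta(K)\ge\EE N(K,S).
\end{align}
From \eqref{eq:diameter} we get
\begin{align*}
\PP(S\le r)\ge\PP(G_{d/2+1}\le1)\,\EE\big(1-e^{-\Lambda^2r^2/4}\big)\ge c_d\,\EE\min(1,\Lambda r)^2\ge c_dD(r).
\end{align*}
As $N(K,\cdot)$ is non-increasing, it follows that $\EE N(K,S)\ge c_d\Ent_\chi(K)$.

Finally, write $V_t=\int_0^\infty\mathbf 1\{V_t>y\}\,\D y$ in \eqref{eq:spectral} and move the maximum inside this integral. As in \cite{SS}, this gives
\begin{align*}
-\log\PP(X_t\le x_t,\ t\in K)\le\int\max_{t\in A\cap K}\frac1{x_t}\,\D m=\int_0^\infty\theta(\{t\in K:1/x_t>u\})\,\D u,
\end{align*}
where $\theta(\emptyset)=0$. Equality holds for $X'$, whose spectral functions are multiples of indicators. The extremal coefficients of $X$ are at most $C_d$ times those of $X'$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forces}]
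a) Assume (i). Since $\chi$ is monotone, $\Sigma=\sum_{t\in\ZZ^d}\chi(\|t\|)$ is finite. Taking $\mu$ uniform in \eqref{eq:second} gives $|K|/\Sigma\le\theta(K)\le|K|$ for $K\subset\ZZ^d$, which proves (iii).

For (ii) we use the Hopf decomposition. A stationary process $X$ is the maximum of two independent stationary max-stable processes, a conservative one $X^C$ and a dissipative one. It is an M3 process if and only if $X^C=0$ \cite[Section~3.1]{DK}. Moreover, $-\log\PP(\max_{K_n}X^C\le1)=o(n^d)$ \cite[Proposition~4.1]{RS}. If $X^C$ had marginal scale $q>0$, the TCF of $X^C/q$ would be at most $\chi/q$. By \eqref{eq:second} its extremal coefficient on $K_n$ would be at least $qn^d/\Sigma$, a contradiction.

Now assume that (i) fails, that is, $\int\lambda^{-d}\,\D F(\lambda)=\infty$. The set $K_n$ is covered by at most $(\lambda n+1)^d$ disjoint cubes of side $1/\lambda$. Keeping only the pairs in a common cube, we find for every probability measure $\mu$ on $K_n$ that
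\begin{align*}
\sum_{s,t}e^{-\lambda\|s-t\|}\mu(s)\mu(t)\ge e^{-\sqrt d}(\lambda n+1)^{-d}.
\end{align*}
Hence $n^d/\Capa_\chi(K_n)\ge e^{-\sqrt d}\int(\lambda+1/n)^{-d}\,\D F(\lambda)\to\infty$, and the PPS process has $\theta(K_n)=o(n^d)$. An M3 process with shape $f$ has $\theta(K_n)\ge n^d\,\EE\int_Qf$ for each $Q\in\Dy_0$, because the sets $t-Q$, $t\in K_n$, are disjoint. The last expectation is positive for some $Q$. So the PPS process is not an M3 process, and comparing it with the M3b process refutes (iii).

b) Let finite sets $K^{(i)}$ increase to $K$. A max-stable process is almost surely bounded on $K$ if and only if $\sup_i\theta(K^{(i)})<\infty$. Compactness gives $N(K^{(i)},r)\uparrow N(K,r)$, so the criterion follows from Theorem~\ref{thm:range}a) and c). If $K$ is dense in a cube, then $N(K,r)\ge cr^{-d}$ and $D(r)\ge cr^2$ for $r\le1$ and some $c>0$. Hence $\Ent_\chi(K)=\infty$ for $d\ge2$. The last claim follows from Theorem~\ref{thm:range}b) and $\Capa_\chi(K^{(i)})\le1/\chi(\operatorname{diam}K)$.
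\end{proof}

We use Slepian's inequality in the following form. If two centred Gaussian vectors $U$ and $U'$ have equal variances and every covariance of $U$ is at most the corresponding covariance of $U'$, then $\PP(U\le x)\le\PP(U'\le x)$ for all $x$.

\begin{proof}[Proof of Theorem~\ref{thm:slepian}]
a) Choose $j_0<j_1$ such that the points of $K$ lie in distinct cubes of $\Dy_{j_0}$ and in a single cube of $\Dy_{j_1}$. Define $v_{j_0},\dots,v_{j_1}\ge0$ by
\begin{align*}
v_{j_0}+\dots+v_j=\tfrac12\psi(\sqrt d\,2^{j+1})\quad(j_0\le j<j_1),\qquad v_{j_0}+\dots+v_{j_1}=\sigma^2 .
\end{align*}
Attach independent standard normal variables $\zeta_Q$ to the dyadic cubes. With $Q_i(t)$ the cube of $\Dy_i$ containing $t$, put
\begin{align}\label{eq:tree}
T_j(t)=\sum_{i=j_0}^j\sqrt{v_i}\,\zeta_{Q_i(t)},\qquad t\in K.
\end{align}
Then $T_{j_1}$ has the law of $Y^*$. Since $\|s-t\|\le\delta(s,t)$, Slepian's inequality gives the left-hand inequality. The right-hand one takes two steps.

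\medskip\noindent\emph{1st step: layers of finite range.}
Let $b(u)=\sqrt2\cos(\pi u)\mathbf 1\{|u|\le1/2\}$ and $\varphi(h)=\prod_{i=1}^d(b*b)(h_i)$. Then $\varphi$ is a non-negative correlation function that vanishes for $\|h\|_\infty\ge1$. We have $1-(b*b)(u)=\frac12\|b-b(\cdot+u)\|_2^2\le\pi^2u^2/2$, so
\begin{align*}
1-\varphi(h)\le\min(1,9\|h\|^2).
\end{align*}
Let $Z_{j_0},\dots,Z_{j_1}$ be centred Gaussian fields, independent of each other and of the $\zeta_Q$. For $j<j_1$ let $Z_j$ have covariance $v_j\varphi((s-t)/(L2^j))$, and let $Z_{j_1}$ be constant in $t$ with variance $v_{j_1}$. Put $U_j=Z_{j_0}+\dots+Z_j$.

Let $\xi$ satisfy $\PP(\xi>y)=\min(1,y^{-2})$ for $y>0$, so that $\EE\xi^p=2/(2-p)$. At two points of distance $r>0$, the variogram of $U_{j_1}$ is at most
\begin{align*}
2\sum_{j<j_1}v_j\,\PP\Big(2^j<\frac{3r\xi}L\Big)\le\EE\,\psi\Big(\frac{6\sqrt d\,r\xi}L\Big)\le\psi\Big(\frac{6\sqrt d\,r\,(\EE\xi^p)^{1/p}}L\Big)\le\psi(r/\lambda).
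\end{align*}
Here we used the definition of the $v_j$, Jensen's inequality and the choice of $L$, in this order. By \eqref{eq:sandwich} and Slepian's inequality, $\PP(Y\le x)\le\PP(U_{j_1}\le x)$.

\medskip\noindent\emph{2nd step: induction over the scales.}
It remains to show for $j=j_1$ that
\begin{align}\label{eq:induction}
\PP(U_j\le x)\le\PP(T_j\le x)^{1/\Delta}\qquad\text{for all }x\in\RR^K .
\end{align}
This holds for $j=j_0-1$, where both fields are zero. Assume it for $j-1$. For each $Q\in\Dy_j$ that meets $K$ put
\begin{align*}
P_Q(x)=\PP\big(T_{j-1}(t)\le x_t,\ t\in K\cap Q\big).
\end{align*}
The restrictions of $T_{j-1}$ to these cubes are independent. Conditioning on $Z_j$ therefore gives
\begin{align*}
\PP(U_j\le x)\le\EE\prod_QP_Q(x-Z_j)^{1/\Delta}.
\end{align*}
Colour the cube $2^j(z+[0,1)^d)$ by the class of $z\in\ZZ^d$ modulo $L+1$. There are $\Delta$ colours. Distinct cubes of one colour have distance at least $L2^j$ in the maximum norm, so the restrictions of $Z_j$ to them are independent. H\"older's inequality across the colours and independence within each colour give
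\begin{align*}
\EE\prod_QP_Q(x-Z_j)^{1/\Delta}\le\prod_Q\big(\EE P_Q(x-Z_j)\big)^{1/\Delta}.
\end{align*}
On $K\cap Q$, the fields $T_{j-1}+Z_j$ and $T_j=T_{j-1}+\sqrt{v_j}\,\zeta_Q$ have equal variances, and the second has the larger covariances. Hence $\EE P_Q(x-Z_j)\le\PP(T_j(t)\le x_t,\ t\in K\cap Q)$. The product of these probabilities over $Q$ is $\PP(T_j\le x)$. This proves \eqref{eq:induction}.

\medskip\noindent
b) In the setting of a), the inequality $1-u^{1/\Delta}\ge(1-u)/\Delta$ on $[0,1]$ gives
\begin{align*}
\Delta^{-1}\,\PP(Y^*\not\le z)\le\PP(Y\not\le z)\le\PP(Y^*\not\le z),\qquad z\in[-\infty,\infty]^K .
\end{align*}
For non-decreasing $g\ge0$, the event $\{\max_tg(Y_t)/x_t>u\}$ equals $\{Y\not\le z\}$ up to a null set, with $z$ depending on $g$, $u$ and $x$ only. Integration over $u>0$ yields
\begin{align*}
\Delta^{-1}\,\EE\max_t\frac{g(Y^*_t)}{x_t}\le\EE\max_t\frac{g(Y_t)}{x_t}\le\EE\max_t\frac{g(Y^*_t)}{x_t}.
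\end{align*}
By \eqref{eq:spectral} this is the last assertion of b).

For general $\Gamma$ let $f_\sigma(u)=2\sigma^2(1-e^{-u/(2\sigma^2)})$. By Schoenberg's theorem, $\sigma^2e^{-\Gamma/(2\sigma^2)}$ is a covariance. Its variogram $f_\sigma\circ\Gamma$ satisfies \eqref{eq:sandwich} with $f_\sigma\circ\psi\in\Psi_p$. Taking $g(y)=e^{y-\sigma^2/2}$ proves the claim for the BR laws with variograms $f_\sigma\circ\Gamma$ and $f_\sigma\circ\psi\circ\delta$. On a finite set the BR law depends continuously on the variogram, so we may let $\sigma\to\infty$. Finally, $\Delta$ is the same for all positive multiples of $\psi$. The inequalities between the exponents \eqref{eq:spectral} can therefore be averaged, which covers VBR processes.
\end{proof}

The next lemma is a variant of the steepness comparison of Kolmogorov, Petrovskii and Piskunov \cite{KPP}. For $\beta\ge0$, call a cdf $H$ \emph{$\beta$-steep} if it is smooth, takes values in $(0,1)$, has a bounded derivative and satisfies
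\begin{align*}
H'\ge H\,\frac a{1+\beta a},\qquad\text{where }a=-\log H .
\end{align*}

\begin{lemma}\label{lem:steep}
If $H$ is $\beta$-steep, then $H^q$ is $(\beta/q)$-steep for $q\ge1$. Moreover, $H*\mathcal N(0,v)$ is $\beta(v)$-steep for $v\ge0$, where $\beta(v)=(\beta+\frac12)e^v-\frac12$.
\end{lemma}

\begin{proof}
The first claim holds because $a$ is replaced by $qa$. For the second, put $\phi(a)=a/(1+\beta a)$ and $J(\beta,u)=u\,\phi(-\log u)$ for $u\in(0,1)$. Then
\begin{align*}
\partial_\beta J=-u\phi^2,\qquad\partial_u^2J=-\frac{\phi'-\phi''}u\ge-\frac{1+2\beta}u .
\end{align*}
Let $u(v,\cdot)=H*\mathcal N(0,v)$ and $w=\partial_yu-J(\beta(v),u)$. Where $w<0$ we have $0\le\partial_yu<u\phi$. Since $u$ solves the heat equation, at such points
\begin{align*}
\big(\partial_v-\tfrac12\partial_y^2\big)w=-\beta'(v)\,\partial_\beta J+\tfrac12(\partial_yu)^2\,\partial_u^2J\ge u\phi^2\big(\beta'(v)-\beta(v)-\tfrac12\big)=0 .
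\end{align*}
The function $w$ is bounded and continuous, and $w\ge0$ at $v=0$. The maximum principle gives $w\ge0$ for all $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Let $2^n\le N<2^{n+1}$. Apply Theorem~\ref{thm:slepian}a) to $K_{2^n}$ with $\psi=2(\rho(0)-\rho)$ and $\lambda=1$, and take $j_0=0$ and $j_1=n$ in \eqref{eq:tree}. The cdf $H$ of $M^*=\max Y^*$ arises from the recursion \eqref{eq:recursion} with these variances $v_0,\dots,v_n$. The set $K_N$ is covered by $2^d$ disjoint translates of $K_{2^n}$, and $\rho\ge0$. So Theorem~\ref{thm:slepian} and Slepian's inequality give
\begin{align}\label{eq:transfer}
H(y)^{2^d}\le\PP(M_N\le y)\le H(y)^{1/\Delta}.
\end{align}
Put $w_j=v_j+\dots+v_n$. Then $w_0=\rho(0)$ and $w_j=\rho(\sqrt d\,2^j)$ for $j\ge1$. Let $s^2=\max_jw_j/(n-j+1)$. We have $w_j\le\rho(2^j-1)$. Conversely, $\rho(r)\le w_j$ for the largest $j$ such that $j=0$ or $\sqrt d\,2^j\le r$. Hence $c_ds_N\le s\le C_ds_N$. By scaling $Y$ we may assume $s^2=1/2$.

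\medskip\noindent\emph{Upper bounds.}
Start the recursion from the $0$-steep cdf $\exp(-e^{-y/\varepsilon})$, $0<\varepsilon\le1$, instead of the point mass. By Lemma~\ref{lem:steep}, the resulting cdf $H_\varepsilon$ is $\beta$-steep with
\begin{align*}
\beta\le\tfrac12\sum_{j=0}^n2^{-d(n-j)}e^{w_j}\le\tfrac12\sum_{i\ge0}2^{-i}e^{(i+1)/2}<5 .
\end{align*}
Thus $a=-\log H_\varepsilon$ satisfies $(\log a+5a)'\le-1$. Define $y_\varepsilon$ by $a(y_\varepsilon)=1$. For $y\ge0$ it follows that $a(y_\varepsilon+y)\le e^{5-y}$ and $a(y_\varepsilon-y)\ge y/6$. As $\varepsilon\to0$, $H_\varepsilon$ converges weakly to $H$, so $y_\varepsilon$ has a finite limit point $y_0$. Then
\begin{align*}
\PP(M^*>y_0+y)\le e^{5-y},\qquad\PP(M^*<y_0-y)\le e^{-y/6}.
\end{align*}
By \eqref{eq:transfer}, $\PP(|M_N-y_0|>y)\le2^de^{5-y}+e^{-y/(6\Delta)}$. This implies both upper bounds.

\medskip\noindent\emph{Lower bound.}
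Nazarov's inequality \cite{CCK} states that a centred Gaussian vector $U$ with $q$ components of variance $w$ satisfies
\begin{align*}
\PP(U\le z+y\mathbf 1)-\PP(U\le z)\le y\,(\sqrt{2\log q}+2)/\sqrt w,\qquad z\in\RR^q,\ y>0 .
\end{align*}
Choose $j$ with $w_j=(n-j+1)/2$ and condition on $T_{j-1}$. The remaining field $T_n-T_{j-1}$ has variance $w_j$ and is constant on each of $q=2^{d(n-j)}$ cubes. So $H$ is Lipschitz with constant $C_d$. Choose $y_1,y_2$ with $H(y_1)=1/4$ and $H(y_2)=1/2$. Then $y_2-y_1\ge c_d$, and \eqref{eq:transfer} gives
\begin{align*}
\Var M_N\ge\PP(M_N\le y_1)\,\PP(M_N>y_2)\,(y_2-y_1)^2\ge4^{-2^d}\big(1-2^{-1/\Delta}\big)c_d^2 .
\end{align*}
This completes the proof.
\end{proof}

\subsection{Derivation of the entries in the table}

For $K=n^{-1}K_n$ we have $1\le\Capa_\chi(K)\le1/\chi(\sqrt d)$ and $N(K,r)\asymp1+\min(n,1/r)^d$. Integration by parts gives
\begin{align*}
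\Ent_\chi(K)\asymp1+\int_{1/n}^1D(r)\,r^{-d-1}\,\D r .
\end{align*}
In the first three rows, $D(r)$ has order $r^{1/2}$, $r^\alpha$ and $r^2$ at the origin, respectively. In the last row, the uniform measure on $K_n$ and the bound $\Capa_\chi(K_n)\le1/\chi(\sqrt d\,n)$ show that $\Capa_\chi(K_n)\asymp n^\beta$. Finally, $n^dD(1/3)\le\Ent_\chi(K_n)\le n^d$.

\end{document}
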